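\documentclass{article}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\LL}{\mathcal{L}}

\title{On edge-fault-tolerant graphs and hypergraphs with many faults}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edge fault tolerance was introduced by Harary and Hayes to model networks that keep their topology when links fail. For an $r$-uniform hypergraph $H$ on $n$ vertices, let $f(H,k)$ be the least number of edges of an $n$-vertex hypergraph that contains a copy of $H$ after any $k$ edges are deleted. We study $f(H,k)$ for $H$ of bounded degree and large $k$ and $n$. We prove that the degree bound $\lceil (k+\delta(H))n/2\rceil$ is the exact value for a class of graphs that includes meshes and tori of any fixed dimension. For tight cycles we obtain $(k+\Theta(k^{(r-2)/(r-1)}))n/r$, which answers asymptotically the question of Frankl and Katona on $k$-edge-hamiltonian hypergraphs. In general, $f(H,k)\sim kn/2$ for every bounded-degree graph without isolated vertices. For hypergraphs in which every vertex link occurs many times, $f(H,k)\sim kn/(r(1-\pi))$, where $\pi$ is the Tur\'an density of the links.
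\end{abstract}

\section{Introduction}

Parallel algorithms are often written for a fixed interconnection pattern, such as a ring, a mesh or a tree, and one broken link may destroy that pattern. A standard remedy is to install spare links and to renumber the processors after a failure. Following the model of Hayes~\cite{Hayes} for faulty processors, Harary and Hayes~\cite{HH} asked for the smallest number of links that makes this possible.

We call an $r$-uniform hypergraph an \emph{$r$-graph}. Throughout, $H$ is an $r$-graph with $n$ vertices, none of them isolated. An $r$-graph $G$ on $n$ vertices is \emph{$k$-edge-fault-tolerant} for $H$ if $G-F$ contains a copy of $H$ for every set $F$ of at most $k$ edges. The members of $F$ are called \emph{faults}, and $f(H,k)$ denotes the minimum number of edges of such a $G$.

Frankl and Katona~\cite{FK} posed this problem for the \emph{tight cycle} $C_n^{(r)}$, whose edges are the sets of $r$ consecutive vertices in a cyclic order. In that case $G$ is called \emph{$k$-edge-hamiltonian}. The closest earlier results are the following.
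\begin{itemize}
\item Paths and cycles: a graph of minimum degree $\delta$ satisfies $f(H,k)\ge\lceil (k+\delta)n/2\rceil$, and this bound is attained for paths and cycles~\cite{HH,PWW}.
\item Meshes, tori and trees: a single fault in a mesh was treated by Chou and Hsu~\cite{CH}, and certain trees by Ku and Hayes~\cite{KH}. For general $k$, Bruck, Cypher and Ho~\cite{BCH} protect toroidal meshes by adding at least $k$ wildcard dimensions; see also~\cite{YYU}. This costs at least $kn$ edges, about twice the lower bound.
\item Tight cycles: Frankl and Katona~\cite{FK} gave bounds for several small cases, including $14n/9\le f(C_n^{(3)},1)\le 11n/6+o(n)$. Their link argument and a theorem of Horv\'ath and Katona~\cite{HK} give $f(C_n^{(3)},k)\ge (k+\sqrt{2k}-O(1))n/3$. For general $k$ and $r$, the best upper bound known to us is $(k+1)n$.
\item Arbitrary $H$ of bounded degree: for large $n$, a union of $k+1$ edge-disjoint copies gives $f(H,k)\le (k+1)e(H)$. We know of no better general bound.
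\end{itemize}

We close these gaps for large $k$. In the statements below, $r$ and the maximum degree of $H$ are fixed, and $n$ is large in terms of $k$.
\begin{enumerate}[(i)]
\item The equality $f(H,k)=\lceil (k+\delta)n/2\rceil$ holds for a class of graphs that split into small pieces (Theorem~\ref{thm-exact}). The value is $\lceil (k+d)n/2\rceil$ for $d$-dimensional meshes and $\lceil (k+2d)n/2\rceil$ for $d$-dimensional tori (Corollary~\ref{cor-mesh}).
\item For every $r\ge3$, we have $f(C_n^{(r)},k)=(k+\Theta(k^{(r-2)/(r-1)}))n/r$ (Theorem~\ref{thm-cycle}).
\item Every graph satisfies $f(H,k)=(1+o(1))kn/2$. For hypergraphs the leading constant is governed by the Tur\'an density of the vertex links (Theorem~\ref{thm-general} and Corollary~\ref{cor-general}).
\end{enumerate}

Section~\ref{sec-pre} contains the lower bounds and the tools. The results (i), (ii) and (iii) are proved in Sections~\ref{sec-exact}, \ref{sec-cycle} and~\ref{sec-general}, respectively. Section~\ref{sec-end} lists the cases that remain open.

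\section{Preliminaries}\label{sec-pre}

Two vertices are \emph{neighbors} if they lie in a common edge, and distances refer to this relation. We write $a\ll b$ to mean that the constant $a>0$ is chosen sufficiently small in terms of $b$.

\subsection{Lower bounds from vertex links}

The \emph{link} of a vertex $v$ is the $(r-1)$-graph $\{e\setminus\{v\}:v\in e\in E(H)\}$ on the neighbors of $v$. Let $\LL(H)$ be the family of links of $H$, up to isomorphism.

For a family $\LL$ of $(r-1)$-graphs, let $\mathrm{ex}(N,\LL)$ be the maximum size of an $N$-vertex $(r-1)$-graph containing no member of $\LL$. By averaging, $\mathrm{ex}(N,\LL)/\binom{N}{r-1}$ is nonincreasing in $N$. Its limit $\pi(\LL)<1$ is the \emph{Tur\'an density}. It equals $0$ if some member of $\LL$ is $(r-1)$-partite~\cite{Erdos}, and in particular if $r=2$.

The next lemma is the degree count of~\cite{FK,HH} in general form.

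\begin{lemma}\label{lem-lower}
We have $f(H,k)\ge \frac{kn}{r(1-\pi(\LL(H)))}$. If $H$ is a graph of minimum degree $\delta$, then $f(H,k)\ge\lceil (k+\delta)n/2\rceil$.
\end{lemma}
\begin{proof}
Let $G$ be $k$-edge-fault-tolerant for $H$, let $x$ have degree $m$ in $G$, and put $\pi=\pi(\LL(H))$. Intersect the link of $x$ with a randomly placed extremal $\LL(H)$-free $(r-1)$-graph. This shows that the link has an $\LL(H)$-free subgraph with at least $\pi m$ edges. Every copy of $H$ uses $x$, so deleting the other edges at $x$ destroys all copies. Hence $(1-\pi)m>k$. For graphs, $x$ must keep $\delta$ edges, so $m\ge k+\delta$. Summing over $x$ gives both bounds.
\end{proof}

\subsection{Embedding tools}

\begin{lemma}[Erd\H{o}s and Simonovits~\cite{ESi}]\label{lem-super}
For every finite family $\LL$ of $s$-graphs and every $\eta>0$ there is $c>0$ such that the following holds for large $N$. Every $N$-vertex $s$-graph with at least $(\pi(\LL)+\eta)\binom Ns$ edges admits at least $cN^{|V(L)|}$ embeddings of some $L\in\LL$.
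\end{lemma}

\begin{lemma}[Steinitz lemma~\cite{GS}]\label{lem-steinitz}
In any norm on $\mathbb{R}^d$, finitely many vectors of norm at most $1$ with sum zero can be ordered so that every partial sum has norm at most $d$.
\end{lemma}

We also use the local lemma for random bijections, due to Erd\H{o}s and Spencer~\cite{ESp} and applied to hypergraph packing by Lu and Sz\'ekely~\cite{LS}. Let $U=\bigcup U_i$ and $W=\bigcup W_i$ be partitions with $|U_i|=|W_i|$. Let $\varphi$ be a uniformly random bijection that maps each $U_i$ onto $W_i$. A \emph{canonical event} has the form $\varphi(u_1)=x_1,\dots,\varphi(u_j)=x_j$ with $1\le j\le r$. It has \emph{arguments} $u_1,\dots,u_j$ and \emph{values} $x_1,\dots,x_j$.

\begin{lemma}\label{lem-lll}
Consider a family of canonical events. Suppose that the probabilities of the events with any given argument sum to at most $1/(8r)$, and that the same holds for any given value. Then some $\varphi$ avoids all the events.
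\end{lemma}
\begin{proof}
Let $A$ be the event $\varphi(u_i)=x_i$ $(i\le j)$. Let $B$ be the event of avoiding some events that share no argument and no value with $A$. For any possible images $y_1,\dots,y_j$ of $u_1,\dots,u_j$, take a permutation $\sigma$ that preserves the parts of $W$, sends $x_i$ to $y_i$, and moves only the $x_i$ and $y_i$. Then $\varphi\mapsto\sigma\varphi$ injects $A\cap B$ into $\{\varphi(u_i)=y_i\ (i\le j)\}\cap B$, because each changed assignment has an argument or a value of $A$. Thus $\Pr(A\mid B)\le\Pr(A)$.

The events sharing an argument or a value with $A$ have probabilities summing to at most $1/4$. So the lopsided local lemma~\cite{ESp} applies with weights $2\Pr(A)$.
\end{proof}

\section{The exact value for graphs with small separators}\label{sec-exact}

Let $H$ be a graph of minimum degree $\delta$, and let $J$ be a supergraph of $H$ on the same vertex set. A vertex $u$ of $J$ is \emph{light} if $J$ contains a copy of $H$ in which $u$ has degree $\delta$ and lies in no triangle.

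\begin{theorem}\label{thm-exact}
For all $\Delta$ and $\alpha>0$ there are $\varepsilon>0$ and $k_0$ such that the following holds for $k\ge k_0$ and $n\ge k/\varepsilon$. Suppose that $J$ has maximum degree at most $\Delta$ and at least $\alpha n$ light vertices. Suppose also that deleting at most $\varepsilon n$ edges of $J$ leaves components of order at most $\varepsilon k$. Then
\[
f(H,k)=\left\lceil (k+\delta)n/2\right\rceil .
\]
\end{theorem}

The construction is a union of cliques of order slightly above $k$, joined by small complete bipartite graphs and then thinned to the required degrees. Any $\delta$ edges at a vertex may be the only ones that survive there, so the embedding must be able to use each such choice.

\subsection{The construction}

Choose $1/k_0\ll\varepsilon\ll\beta\ll\gamma\ll\alpha,1/\Delta$, and put $p=\lceil\sqrt k/\gamma\rceil$.

Let $T$ be the set of ends of the deleted edges, so that $|T|\le2\varepsilon n$, and let $R$ be the set of light vertices. Give each component $K$ the vector
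\[
\bigl(|K\cap T|-|K||T|/n,\ |K\cap R|-|K||R|/n\bigr).
\]
Order the components by Lemma~\ref{lem-steinitz} in the maximum norm, and list the vertices component by component. Every interval of this list contains its proportional share of $T$ and of $R$, up to an error of $6\varepsilon k$.

Since $n\ge k/\varepsilon$, we can cut the list into intervals, called \emph{cells}, of sizes between $(1+2\beta)k$ and $(1+3\beta)k$. A \emph{boundary vertex} is a vertex with a $J$-neighbor in another cell. It lies in $T$ or in one of the at most two components that its cell splits. Hence each cell has at most $12\varepsilon k$ boundary vertices and at least $(\alpha-6\varepsilon)k$ light vertices.

Divide each cell into \emph{ports} of sizes between $p$ and $2p$, each with at most $25\varepsilon p$ boundary vertices. Two ports in different cells are \emph{linked} if $J$ has an edge between them. We also link one pair of ports in every two consecutive cells. Let $G_0$ consist of a clique on each cell and a complete bipartite graph between every two linked ports. In $G_0$, each vertex has at most $(25\varepsilon p\Delta+2)2p\le\beta k$ neighbors outside its cell.

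Give every vertex the target degree $k+\delta$, increased by one at a single vertex if $(k+\delta)n$ is odd. Let $a(v)$ be the excess of the degree of $v$ over its target. Going through the cells in order, delete at most one edge between each cell and the next so that $\sum a(v)$ becomes even on every cell. The last cell needs no correction, since the total is even. Now $\beta k\le a(v)\le4\beta k$ for all $v$.

\begin{claim}\label{claim-thin}
Each cell carries a graph $A$ with degrees $a(v)$ in which every vertex has at most $2\gamma p$ neighbors in each port.
\end{claim}
\begin{proof}
Take $A$ with the most edges subject to the port condition and $\deg_A(v)\le a(v)$. Call a pair \emph{blocked} if it is an edge of $A$, or if one of its vertices has at least $\gamma p$ neighbors in the port of the other. Each vertex lies in at most
\[
4\beta k+2\cdot\frac{2p\cdot4\beta k}{\gamma p}\le\frac{k}{100}
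\]
blocked pairs. By maximality, the vertices with $\deg_A(v)<a(v)$ are pairwise blocked. Hence the degree sum of $A$ is at least $\beta k^2/2$.

Suppose that some vertex is deficient. By parity there are deficient vertices $u,v$, where $u=v$ is allowed if its deficiency is at least two. Since $(k/50+4)4\beta k<\beta k^2/2$, some edge $yz$ of $A$ avoids $u,v$ and has both $uy$ and $vz$ unblocked. Replacing $yz$ by $uy$ and $vz$ contradicts maximality.
\end{proof}

Delete these graphs $A$ and call the result $G$. It has $\lceil (k+\delta)n/2\rceil$ edges.

\subsection{The embedding}

\begin{proof}[Proof of Theorem~\ref{thm-exact}]
By Lemma~\ref{lem-lower}, it suffices to embed $H$ in $G'=G-F$ whenever $|F|\le k$. An edge of $G_0$ that is not in $G'$ is \emph{missing}. A vertex is \emph{sound} if it lies in fewer than $\gamma p$ faults, and \emph{heavy} if it lies in at least $\gamma k$ faults. The following facts are immediate.
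\begin{itemize}
\item At most $2k/(\gamma p)\le2\gamma p$ vertices are unsound, and at most $2/\gamma$ are heavy.
\item A sound vertex is not heavy, and it has at most $4\gamma p$ missing edges to each port.
\item A vertex that is not heavy has at most $2\gamma k$ missing edges inside its cell.
\end{itemize}

Let $x_0$ be a vertex in the largest number of faults, and let $P_0$ be its port. If $s$ other vertices are unsound, then at least $s(\gamma p-1)/2\ge s$ faults avoid $x_0$, so $x_0$ has at least $\delta+s$ neighbors in $G'$. Thus it has sound neighbors $y_1,\dots,y_\delta$ in $G'$. Every other vertex lies in at most $(k+1)/2$ faults, so it has at least $k/3$ neighbors of $G'$ in its own cell.

Each cell contains at least $\alpha k/2$ light vertices at $J$-distance more than three from all boundary vertices. Among these, choose the following boundedly many vertices, at pairwise $J$-distance at least six:
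\begin{itemize}
\item a vertex $u_0$ in the cell of $x_0$;
\item a vertex $u_x$ in the cell of $x$, for each heavy $x\ne x_0$;
\item a vertex $w_i$ in the cell of $y_i$, for each $y_i$ outside the cell of $x_0$.
\end{itemize}
From now on, $H$ denotes a copy in $J$ in which $u_0$ has degree $\delta$ and lies in no triangle.

\emph{Step 1: a partial embedding.} Map $u_0$ to $x_0$, its neighbors to $y_1,\dots,y_\delta$, and each $u_x$ to $x$. Assign the following target sets:
\begin{itemize}
\item $P_0$ to each $w_i$ and to each vertex at $H$-distance two from $u_0$;
\item the port of $y_i$ to each neighbor of $w_i$;
\item the $G'$-neighborhood of $x$ inside its cell to each neighbor of $u_x$;
\item its own port to each boundary vertex.
\end{itemize}
Since $x_0y_i\in E(G_0)$, the port of $y_i$ lies in the cell of $x_0$ or is linked to $P_0$. Hence any injective choice from the target sets maps all edges among the vertices considered so far to edges of $G_0$.

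Choose the images one at a time, among unused sound vertices, avoiding missing edges. When the target is a port, at most $(4\gamma\Delta+2\gamma+25\varepsilon)p+O(1)<p$ candidates are excluded. For a neighbor of $u_x$, at most $(2\gamma\Delta+12\varepsilon)k+2\gamma p+O(1)<k/3$ are excluded. So the process succeeds.

\emph{Step 2: the remaining vertices.} Call the unembedded vertices \emph{free}. The only vertices mapped out of their cells are the $w_i$ and the corresponding neighbors of $u_0$, and they move in opposite directions. Each cell therefore has equally many free vertices and unused positions, at least $k/2$ of each. No unused position is heavy. Every neighbor of a free vertex $v$ is either free and in the cell of $v$, or is mapped to a sound vertex of that cell.

We finish with the switching argument of Sauer and Spencer~\cite{SS}. Extend the map inside the cells to a bijection $\varphi$ that sends as few edges as possible to missing edges. If there is such an edge, it has a free end $v$. Choose a free vertex $v'\ne v$ in the same cell, not adjacent to $v$, so that no missing edge joins $\varphi(v')$ to $\varphi(N_H(v))$, or $\varphi(v)$ to $\varphi(N_H(v'))$. These conditions exclude at most $4\gamma\Delta k+\Delta+1<k/2$ vertices. Exchanging the images of $v$ and $v'$ reduces the number of missing edges used, a contradiction. Thus $\varphi$ embeds $H$ in $G'$.
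\end{proof}

A $d$-dimensional \emph{mesh} is a Cartesian product of $d$ paths, each with at least two vertices. A $d$-dimensional \emph{torus} is a Cartesian product of $d$ cycles, each of length at least four.

\begin{corollary}\label{cor-mesh}
Fix $d$, $\Delta$ and $\alpha>0$. There is $C$ such that the following hold for $k\ge C$ and $n\ge Ck$.
\begin{enumerate}[(a)]
\item If $H$ is a $d$-dimensional mesh, then $f(H,k)=\lceil (k+d)n/2\rceil$.
\item If $H$ is a $d$-dimensional torus, then $f(H,k)=\lceil (k+2d)n/2\rceil$.
\item If $H$ is triangle-free and planar, with maximum degree at most $\Delta$ and at least $\alpha n$ vertices of minimum degree $\delta$, then $f(H,k)=\lceil (k+\delta)n/2\rceil$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a), obtain $J$ by closing every factor with at least three vertices into a cycle. Then $J$ is vertex-transitive, so every vertex is a corner of a copy of $H$ and is light. In (b) and (c), take $J=H$.

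In (a) and (b), cut each factor with more than $s$ vertices into arcs of at most $s$ vertices. This deletes at most $2dn/s$ edges and leaves components of order at most $s^d$, and we take $s=\lceil2d/\varepsilon\rceil$. In (c), deleting $\varepsilon n$ suitable edges leaves components of order bounded in terms of $\varepsilon$ and $\Delta$, by the planar separator theorem~\cite{LT}.
\end{proof}

\section{Bounds for $k$-edge-hamiltonian hypergraphs}\label{sec-cycle}

For tight cycles we determine the main term and the order of the second term.

\begin{theorem}\label{thm-cycle}
For every $r\ge3$ there are $c_1,c_2>0$ such that, for all large $k$ and all $n\ge3k$,
\[
\left(k+c_1k^{\frac{r-2}{r-1}}\right)\frac nr\le f(C_n^{(r)},k)\le\left(k+c_2k^{\frac{r-2}{r-1}}\right)\frac nr .
\]
\end{theorem}

Every link of $C_n^{(r)}$ is the $(r-1)$-uniform tight path $L$ with vertices $y_1,\dots,y_{2r-2}$ and edges $\{y_i,\dots,y_{i+r-2}\}$, $1\le i\le r$.

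\subsection{A lower bound}

Let $G$ be $k$-edge-hamiltonian, and let $x$ be a vertex. Its link has more than $k$ edges, so it has an $(r-1)$-partite subgraph with $m=\Omega(k)$ edges. By the Loomis--Whitney inequality~\cite{LW}, for one of the parts the projection omitting that part takes at least $m^{(r-2)/(r-1)}$ values on these edges. Keep one edge for each value.

In an $(r-1)$-partite copy of $L$, for every part there are two consecutive edges that differ only in that part. Hence the edges we kept contain no $L$, and there must be more than $k$ other edges at $x$. So $\deg x\ge k+c_1k^{(r-2)/(r-1)}$. Summing over $x$ proves the lower bound.

\subsection{An upper bound}

Choose $1/k\ll1/C\ll\xi\ll\theta\ll1/r$. Let $b$ be the least integer with $\binom{b-1}{r-1}\ge k+Ck^{(r-2)/(r-1)}$. Then $b\sim((r-1)!\,k)^{1/(r-1)}$ and $n\ge b^2$.

Partition the vertices into cyclically ordered cells $Q_i$ of size $b$ or $b+1$. Fix $P_i\subset Q_i$ of size $p=\lceil4rk^{1/r}\rceil$. Let $G$ consist of all $r$-subsets of each $Q_i$ and of each $P_i\cup P_{i+1}$. Then
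\[
e(G)\le\frac nr\binom{b}{r-1}+O\!\left(\frac{kn}{b}\right)=\left(k+O\!\left(k^{\frac{r-2}{r-1}}\right)\right)\frac nr .
\]

Let $|F|\le k$. Call a vertex \emph{heavy} if it lies in at least $\theta b^{r-1}$ faults. For $1\le j\le r-1$, call a $j$-set \emph{spoiled} if it lies in at least $\xi b^{r-j}$ faults. There are at most $r/\theta$ heavy vertices and at most $2^rb^{j-1}/\xi$ spoiled $j$-sets. An $(r-1)$-set is \emph{clean} if it has no spoiled subset.

\emph{Step 1: heavy vertices.} Treat the heavy vertices $x$ in turn. Inside its cell, the link of $x$ in $G-F$ has at least $Ck^{(r-2)/(r-1)}$ edges. Discard those that are not clean, or that contain a heavy or previously used vertex. This discards $O(b^{r-2})$ edges, with a constant independent of $C$, so more than $(r-1)\binom{b}{r-2}$ remain.

Repeatedly delete all edges through an $(r-2)$-set of degree at most $r-1$. The final $(r-1)$-graph is nonempty, and each $(r-2)$-set has degree zero or at least $r$ in it. So a copy of $L$ can be built greedily. This gives a tight path
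\[
y_1,\dots,y_{r-1},x,y_r,\dots,y_{2r-2}
\]
in $G-F$ whose first and last $r-1$ vertices form clean sets.

\emph{Step 2: junctions.} For each $i$ in turn, choose random ordered $(r-1)$-tuples of unused vertices in $P_i$ and in $P_{i+1}$, and concatenate them. The probability that some $r$ consecutive vertices form a fault is at most $r\cdot r!\,k(2/p)^r\le1/2$. The probability that one of the tuples is not clean is $O(\sum_{j<r}b^{j-1}/p^j)=o(1)$. Fix a choice for which neither happens.

\emph{Step 3: ordering a cell.} Put the two junction tuples of the cell at its two ends. Put its paths from Step~1 at fixed positions, so that any two of these segments are separated by at least $r$ free positions. Fill the free positions by a random bijection. Consider the canonical events under which a window of $r$ consecutive positions, not all fixed, becomes a fault.

At most $2r(2+r/\theta)$ of these windows contain a fixed position. The fixed part of each lies in a clean set, so each contributes at most $2^rr!\,\xi$. Together they contribute at most $1/(16r)$. A window with no fixed position contributes at most $r!\,k(2/b)^r=o(1)$. For a given unused vertex, which is not heavy, the events of such windows having it as a value contribute at most
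\[
(b+1)\,r!\,\theta b^{r-1}(2/b)^r\le\frac1{16r}.
\]
By Lemma~\ref{lem-lll}, some ordering of the cell avoids all faults. Concatenating these orderings gives a tight Hamiltonian cycle in $G-F$. This proves Theorem~\ref{thm-cycle}. \qed

\section{The asymptotic result for bounded-degree hypergraphs}\label{sec-general}

We now drop all assumptions on separators. Let $\LL_k(H)$ be the family of links that occur at $k$ or more vertices of $H$. Bounded degree allows only finitely many links, so $\LL_k(H)$ is nonempty when $n/k$ is large.

\begin{theorem}\label{thm-general}
Fix $r\ge2$ and $\Delta$. Every $r$-graph $H$ with $n\ge k^3$ vertices, no isolated vertex, and maximum degree at most $\Delta$ satisfies
\[
\frac{kn}{r(1-\pi(\LL(H)))}\le f(H,k)\le(1+o(1))\frac{kn}{r(1-\pi(\LL_k(H)))},
\]
where $o(1)\to0$ as $k\to\infty$, uniformly in $H$.
\end{theorem}

The lower bound is Lemma~\ref{lem-lower}. For the upper bound we can afford only a small fraction of $k$ substitutes for each edge of $H$, and the faults may destroy all of them. This can happen for only boundedly many edges, whose vertices we move to a small set of hubs shared by the whole hypergraph.

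\subsection{The construction}

Fix $\varepsilon>0$ and put $\pi=\pi(\LL_k(H))$, which takes one of finitely many values. Choose $\theta\ll1/r,1/\Delta$, and then $1/k\ll1/M\ll1/g\ll\theta,\varepsilon$. Put
\[
D=\left\lfloor\left(k/g^{\,r-3/2}\right)^{1/r}\right\rfloor,
\]
and let $b$ be the least integer with $(1-\pi)\binom{b-1}{r-1}\ge(1+\varepsilon)k$. Note that $k=O(D^r)$ and $D=o(b)$.

\begin{claim}\label{claim-ports}
The set $V(H)$ has a partition into \emph{ports} of size $D$ or $D+1$ with the following property. For any ports $P,P'$, possibly equal, at most $4\Delta$ edges contain distinct vertices $u\in P$ and $u'\in P'$.
\end{claim}
\begin{proof}
Take a random partition. Three given disjoint pairs of neighbors lie between the same two ports with probability $O(D^4/n^4)$. There are $O(n^3)$ such triples, and $D^4/n\le1/k$, so some partition has none. Then the pairs of neighbors between $P$ and $P'$ are covered by four vertices.
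\end{proof}

Choose $g$ ports as \emph{hubs}, and let $Z$ be their union. In each hub choose $M$ \emph{special} vertices. Independently of the ports, partition $V(H)$ into \emph{cells} of size $b$ or $b+1$. The \emph{type} of an $r$-set is the multiset of the ports of its vertices. Let $G$ have vertex set $V(H)$ and the following edges:
\begin{enumerate}[(a)]
\item all $r$-subsets of $Q\cup Z$, for each cell $Q$;
\item all $r$-sets whose type arises from that of an edge of $H$ by replacing at most $r-2$ of its members by hubs;
\item all $r$-sets whose type arises from that of an edge of $H$ by replacing the port of one special vertex of that edge by an arbitrary port.
\end{enumerate}
Since $|Z|=o(b)$, there are at most $(1+\varepsilon+o(1))kn/(r(1-\pi))$ edges in (a). There are at most
\[
\Delta n\,2^rg^{r-2}(D+1)^r\le 2^{r+1}\Delta kn/\sqrt g\le\varepsilon kn/r
\]
edges in (b), and at most $gM\Delta n(D+1)^{r-1}=o(kn)$ in (c).

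\subsection{The embedding}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
As $\varepsilon$ is arbitrary, it remains to embed $H$ in $G-F$ for $|F|\le k$. Call a type \emph{bad} if at least $\theta D^r$ faults have that type. Call a vertex \emph{heavy} if it lies in at least $\theta D^r$ faults. With $B=2g^{r-3/2}/\theta$, there are at most $B$ bad types and at most $rB$ heavy vertices.

\emph{Step 1: heavy vertices.} Put $\xi=\sqrt{D/b}$. For $1\le j\le r$, call a $j$-set $S$ \emph{spoiled} if at least $\xi D^{r-j}$ faults contain $S$ and lie in $S\cup Z$. In particular, every fault is spoiled. The number of spoiled $j$-sets is at most $2^rk/(\xi D^{r-j})=o(b^j)$.

Let $x$ be heavy. Inside its cell, the link of $x$ in $G-F$ has density at least $\pi+\varepsilon(1-\pi)/(1+\varepsilon)$. By Lemma~\ref{lem-super}, it admits $\Omega(b^{|V(L)|})$ embeddings of some $L\in\LL_k(H)$. Choose one whose image contains no spoiled set, no heavy vertex and no previously used vertex. Choose a vertex $w_x$ of $H$ with link $L$, at distance at least four from the vertices $w_{x'}$ already chosen. Map $w_x$ to $x$, and map its neighbors by the chosen embedding.

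This defines an injection $\varphi$ on a set $N$ of bounded size, whose image $Y$ contains all heavy vertices. No edge of $H$ meets two of the closed neighborhoods that make up $N$. Hence all edges inside $N$ are mapped into $G-F$.

\emph{Step 2: moving vertices to the hubs.} Let $X\subset V(H)\setminus N$ consist of
\begin{itemize}
\item the vertices outside $N$ of every edge that meets $N$;
\item the vertices outside $N$ of every edge having two vertices whose ports occur in a common bad type;
\item $|P\cap Y|$ arbitrary vertices of $P\setminus N$, for each port $P$.
\end{itemize}
By Claim~\ref{claim-ports}, $|X|$ is bounded by a constant that does not depend on $M$.

Assign each $u\in X$ to a hub $\psi(u)$, chosen uniformly and independently. Assign every other vertex outside $N$ to its own port. For an edge $e$ disjoint from $N$, write $\psi(e)$ for the resulting type.

If $e$ has at least two vertices outside $X$, then $\psi(e)$ is covered by (b), and it is not bad by the definition of $X$. Otherwise all $r$-sets of type $\psi(e)$ are covered by (a), and $\psi(e)$ is bad with probability at most
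\[
r!\,B/g^{r-1}=2\,r!/(\theta\sqrt g).
\]
Each such event is independent of all but fewer than $r\Delta$ of the others. By the symmetric local lemma, we can fix $\psi$ so that no $\psi(e)$ is bad.

\emph{Step 3: balancing the ports.} The capacity of a port $P$ is $|P\setminus Y|$. The total capacity equals the number of assigned vertices. By the choice of $X$, only hubs can be overfull, and their total excess is at most $|X|$.

While a hub $P_0$ is overfull, reassign one of its special vertices $w$ to an underfull port. Choose $w$ so that
\begin{itemize}
\item neither $w$ nor a neighbor of $w$ lies in $N\cup X$ or has been reassigned;
\item no neighbor of $w$ lies in a port that occurs in a bad type.
\end{itemize}
The first condition excludes a number of vertices bounded independently of $M$. The second excludes at most $4\Delta r^2B$ vertices of $P_0$, by Claim~\ref{claim-ports}. So $w$ exists. The new types of the edges at $w$ are covered by (c), and they are not bad. At the end, every port is exactly full.

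\emph{Step 4: a random extension.} Extend $\varphi$ by uniformly random bijections from $\psi^{-1}(P)$ to $P\setminus Y$. An edge meeting $N$ is mapped into $Q\cup Z$ for some cell $Q$. Hence every edge of $H$ is mapped to an edge of $G$. Consider the canonical events under which an edge not inside $N$ becomes a fault. An event with $j$ arguments has probability at most $(2/D)^j$.

An edge disjoint from $N$ contributes at most $2^rr!\,\theta$, since its type is not bad. An edge $e$ meeting $N$ contributes at most $2^rr!\,\xi$, since $\varphi(e\cap N)$ is not spoiled. So the events with a given argument contribute at most $\Delta2^rr!\,\theta\le1/(8r)$.

Now fix a value $x\notin Y$, which is not heavy. Boundedly many edges contain a vertex of $N\cup X$ or a reassigned vertex. The events of one such edge are mutually exclusive, and its image contains $x$ with probability at most $2r/D$. So these edges contribute $o(1)$. Every other edge keeps its original type, and each fault has the type of at most $4\Delta$ of them, by Claim~\ref{claim-ports}. The events with value $x$ therefore contribute at most
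\[
\theta D^r\cdot4\Delta\,r!\,(2/D)^r+o(1)\le\frac1{8r}.
\]
Lemma~\ref{lem-lll} now gives an embedding of $H$ in $G-F$.
\end{proof}

The two bounds in Theorem~\ref{thm-general} agree in the following cases.

\begin{corollary}\label{cor-general}
Let $H$ be as in Theorem~\ref{thm-general}.
\begin{enumerate}[(a)]
\item If $H$ is a graph, then $f(H,k)=(1+o(1))kn/2$.
\item If at least $k$ vertices have an $(r-1)$-partite link, then $f(H,k)=(1+o(1))kn/r$. This covers all linear and all $r$-partite $r$-graphs.
\item If every link occurs at least $k$ times, for instance if $H$ is vertex-transitive, then $f(H,k)=(1+o(1))\frac{kn}{r(1-\pi(\LL(H)))}$.
\end{enumerate}
\end{corollary}

For example, if $H$ is a disjoint union of complete $3$-graphs on four vertices, then every link is a triangle, and $f(H,k)=(2/3+o(1))kn$.

\section{Concluding remarks}\label{sec-end}

For many faults, we have found $f(H,k)$ exactly for meshes and tori, up to the order of the second term for tight cycles, and asymptotically for all bounded-degree graphs. Our proofs need $k$ to be large, so small cases such as the gap between $14/9$ and $11/6$ for $C_n^{(3)}$ with one fault remain open. They also do not cover graphs of growing degree, such as hypercubes. For hypergraphs with rare links, the two bounds in Theorem~\ref{thm-general} may differ. Finally, we do not know whether the separator assumption in Theorem~\ref{thm-exact} is needed for regular triangle-free graphs.

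\end{document}
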